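\documentclass[a4paper, 12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{remark}[thm]{Remark}

\title{Uniform estimates near the initial state for the two-phase
parabolic problem via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Apushkinskaya and Uraltseva that
solutions of the two-phase parabolic obstacle problem with $C^{1,1}$ initial
data have bounded derivatives $D^2u$ and $\partial_tu$ up to the initial
state. Every estimate comes from the maximum principle; no monotonicity
formula is used.
\end{abstract}

\section{Introduction.}

Let $u$ solve the two-phase parabolic obstacle problem
\begin{align}
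H[u]&=f(u):=\lambda^+\chi_{\{u>0\}}-\lambda^-\chi_{\{u<0\}}
\quad\text{in}\quad \mathcal{C}_{10}=B_{10}\times\,]0,1], \label{equation}\\
u(\cdot,0)&=\varphi \quad\text{in}\quad B_{10}, \label{initial}
\end{align}
where $H=\Delta-\partial_t$, the constants $\lambda^{\pm}\geqslant 0$ are not
both zero, and
\begin{equation}\label{data}
\varphi\in C^{1,1}(B_{10}),\qquad \sup_{\mathcal{C}_{10}}|u|\leqslant M.
\end{equation}
Both (\ref{equation}) and (\ref{initial}) are taken in the sense of
distributions, and nothing is prescribed on the lateral surface.

Such a weak solution is continuous in $B_{10}\times[0,1]$. Indeed, if
$u-\varphi$ is extended by zero to $t<0$, then $H[u-\varphi]$ is bounded, so
that $u-\varphi$ differs from the heat potential of a bounded function by a
bounded caloric function.

\subsection{Background and main result.}

For the stationary problem, the boundedness of $D^2u$ is due to Uraltseva
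\cite{U01}, and Shahgholian \cite{S03} extended it to a class of semilinear
equations. Both proofs use the Alt--Caffarelli--Friedman monotonicity
formula. Elliptic proofs that avoid this formula were later found in
\cite{LSE09}, through a classification of global solutions, and in
\cite{INM17}, through projections onto harmonic polynomials and compactness.

For equation (\ref{equation}), interior bounds are given in \cite{SUW09} and
bounds at the lateral surface in \cite{U07} and \cite{AU09}. The paper
\cite{U07} also treats initial data of class $C^{2,\alpha}$ under a structure
condition. Arbitrary $C^{1,1}$ initial data were handled by Apushkinskaya and
Uraltseva \cite{AU12}. Their proof, the only one known to us, relies on
Caffarelli's parabolic monotonicity formula (see \cite{CK98}, \cite{CS05}),
and hence on a sharp eigenvalue inequality in Gauss space. In order to apply
the formula at a point $(x^0,t^0)$, they first estimate $Du-D\varphi$ and a
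weighted integral of $|D^2u|^2$ at the scale $\sqrt{t^0}$.

We prove their theorem without any of these tools, and with a bound that is
linear in the data.

\begin{theorem}\label{main}
If $u$ is a weak solution of (\ref{equation})--(\ref{initial}) and
(\ref{data}) holds, then
$$
\operatorname*{ess\,sup}_{\mathcal{C}_1}
\left\{|D^2u|+|\partial_tu|\right\}\leqslant c(n)K,
\qquad K:=M+\lambda^++\lambda^-+\|D^2\varphi\|_{\infty,B_{10}}.
$$
\end{theorem}

\begin{remark}
The proof uses only that $f$ is bounded and non-decreasing. The theorem
therefore holds for every such $f$, with $\sup|f|$ in place of
$\lambda^++\lambda^-$.
\end{remark}

\begin{remark}
As in \cite{AU12}, one may replace $\mathcal{C}_{10}$ by
$\mathcal{C}_{1+\delta}$, $0<\delta\leqslant1$, with $c=c(n,\delta)$. It
suffices to change the radii $2,3,4$ below to $1+\delta/4$, $1+\delta/2$,
$1+3\delta/4$, and to apply Corollary~\ref{zeros} after parabolic scaling by
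$\delta/4$.
\end{remark}

The plan is as follows. In \S 2 we pass to smooth approximations and bound
their first derivatives by Bernstein's method. In \S 3 we show that a bounded
function $v$ with $vH[v]\geqslant0$ and Lipschitz initial values has a
bounded gradient at its zeros. This is the step that replaces the
monotonicity formula. We apply it to the derivatives of the solution in the
directions orthogonal to its gradient.

Several ideas are borrowed. The regularization and the statement of
Lemma~\ref{close} follow \cite{AU12}. So does the choice of directions, which
goes back to the elliptic theory \cite{U01}, \cite{S03}. Doubling the space
variables, with a concave modulus and reflected directions, is the method of
Ishii and Lions \cite{IL90}; see also \cite{AC09} and, for the underlying
coupling of Brownian motions, \cite{LR86}. What we have not seen elsewhere is
its application to the geometric mean $\sqrt{v_+(x,t)\,v_-(y,t)}$ in
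Lemma~\ref{two-point}.

\subsection{Notation.}

\noindent $z=(x,t)$, with $x\in\mathbb{R}^n$ and $t\in\mathbb{R}$;

\noindent $B_r=\{x:|x|<r\}$ and $\mathcal{C}_r=B_r\times\,]0,1]$;

\noindent $\partial'\mathcal{C}_r=\overline{\mathcal{C}_r}\setminus
\mathcal{C}_r$ is the union of the bottom and the lateral surface;

\noindent $v_{\pm}=\max\{\pm v,0\}$;

\noindent $Dv$ and $D^2v$ are the gradient and the Hessian in $x$, with
entries $D_iv$ and $D_{ij}v$, and $D_ev=e\cdot Dv$ for a unit vector $e$;

\noindent $|D^2v|^2=\sum_{i,j}(D_{ij}v)^2$, so that
$(\Delta v)^2\leqslant n|D^2v|^2$;

\noindent $\|\cdot\|_{\infty,E}$ is the norm of $L^\infty(E)$.

The constants $N$, $N_1$ and $c(n)$ depend on $n$ only.

\subsection{Useful facts}

We need two textbook facts; see \cite[Ch.~2, 3]{F64} and
\cite[Ch.~IV]{LSU68} for the linear theory behind them. The first is the weak
maximum principle.

\begin{fact}\label{max}
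Let $w\in C(\overline{\mathcal{C}_r})$ satisfy $w\leqslant0$ on
$\partial'\mathcal{C}_r$, and let $H[w]\geqslant0$ in the sense of
distributions in the open set $\{w>0\}\cap\{t<1\}$. Then $w\leqslant0$ in
$\mathcal{C}_r$.
\end{fact}

\begin{proof}
Otherwise $w-\sigma t$ has a maximum $m>0$ over $\overline{B_r}\times[0,T]$
for some $\sigma>0$ and $T<1$. Near the compact set
$E=\{w-\sigma t\geqslant m/2,\ t\leqslant T\}$, a sufficiently fine
mollification $\widetilde w$ of $w$ satisfies
$H[\widetilde w-\sigma t]\geqslant\sigma$. But $\widetilde w-\sigma t$
attains its maximum over $E$ at a point where $w-\sigma t>m/2$, and there
$H[\widetilde w-\sigma t]\leqslant0$.
\end{proof}

The second is the solvability of equations with a smooth nonlinearity. It is
used only qualitatively.

\begin{fact}\label{exist}
Let $F\in C^\infty(\mathbb{R})$ with $F$ and $F'$ bounded, and let
$\psi\in C(\overline{\mathcal{C}_r})$ with $\psi(\cdot,0)\in C^\infty(B_r)$.
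Then there is $w\in C(\overline{\mathcal{C}_r})\cap
C^\infty(B_r\times[0,1])$ such that $H[w]=F(w)$ in $\mathcal{C}_r$ and
$w=\psi$ on $\partial'\mathcal{C}_r$.
\end{fact}

Here $w$ is the uniform limit of the Picard iterates $H[w_{k+1}]=F(w_k)$. Its
smoothness follows from the local regularity theory for the heat equation,
which holds up to the bottom away from the lateral surface.

\section{Estimate of the time derivative}

After dividing $u$, $\varphi$ and $\lambda^\pm$ by $2K$, we may assume that
\begin{equation}\label{normal}
|u|\leqslant\tfrac12,\qquad |\varphi|\leqslant\tfrac12,\qquad
|f|\leqslant1,\qquad |D^2\varphi|\leqslant1 .
\end{equation}

Fix $0<\varepsilon\leqslant\frac12$. Let $f^\varepsilon$ be the convolution
of $f$ with a smooth non-negative kernel of unit mass supported in
$[-\varepsilon,\varepsilon]$. As $f$ is non-decreasing,
\begin{equation}\label{f-eps}
|f^\varepsilon|\leqslant1,\qquad (f^\varepsilon)'\geqslant0,\qquad
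f(s-\varepsilon)\leqslant f^\varepsilon(s)\leqslant f(s+\varepsilon).
\end{equation}
Let $\varphi^\varepsilon$ be a mollification of $\varphi$ so fine that
$|\varphi^\varepsilon-\varphi|\leqslant\varepsilon$ in $\overline{B_4}$. We
have $|\varphi^\varepsilon|\leqslant\frac12$ and
$|D^2\varphi^\varepsilon|\leqslant1$ in $\overline{B_4}$, and therefore
$|D\varphi^\varepsilon|\leqslant2$ in $\overline{B_3}$ by Taylor's formula.

Fact~\ref{exist} provides a solution of
\begin{equation}\label{regularized}
H[u^\varepsilon]=f^\varepsilon(u^\varepsilon)\quad\text{in}\quad
\mathcal{C}_4,\qquad
u^\varepsilon=u+\varphi^\varepsilon-\varphi\quad\text{on}\quad
\partial'\mathcal{C}_4 ,
\end{equation}
which is smooth in $\overline{\mathcal{C}_3}$ and equals
$\varphi^\varepsilon$ at $t=0$. Differentiation of (\ref{regularized}) gives
\begin{equation}\label{sign}
vH[v]=(f^\varepsilon)'(u^\varepsilon)\,v^2\geqslant0
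\qquad\text{for}\quad v=\partial_tu^\varepsilon
\quad\text{and}\quad v=D_eu^\varepsilon .
\end{equation}

\begin{lemma}\label{close}
We have $|u^\varepsilon-u|\leqslant\varepsilon$ in $\mathcal{C}_4$. In
particular, $|u^\varepsilon|\leqslant1$.
\end{lemma}

\begin{proof}
The function $w=u^\varepsilon-u-\varepsilon$ is non-positive on
$\partial'\mathcal{C}_4$. On the set $\{w>0\}$, by (\ref{f-eps}),
$$
H[w]=f^\varepsilon(u^\varepsilon)-f(u)\geqslant
f(u^\varepsilon-\varepsilon)-f(u)\geqslant0 .
$$
So $w\leqslant0$ by Fact~\ref{max}. The same argument applies to
$u-u^\varepsilon-\varepsilon$.
\end{proof}

\begin{lemma}\label{first}
There is a constant $N_1\geqslant1$ such that
$|\partial_tu^\varepsilon|+|Du^\varepsilon|\leqslant N_1$ in
$\overline{\mathcal{C}_2}$.
\end{lemma}

\begin{proof}
If $v$ and $\zeta=\zeta(x)$ are smooth and $vH[v]\geqslant0$, then
\begin{align*}
H[\zeta^2v^2]&\geqslant
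2\zeta^2|Dv|^2+8\zeta v\,D\zeta\cdot Dv+v^2\Delta(\zeta^2)\\
&\geqslant\zeta^2|Dv|^2-\left(16|D\zeta|^2+|\Delta(\zeta^2)|\right)v^2 .
\end{align*}
Fix $\eta\in C_0^\infty(B_3)$ with $0\leqslant\eta\leqslant1$ and $\eta=1$ in
$B_2$. For a suitable $N$, the last bracket is at most $N$ when $\zeta=\eta$,
and at most $N\eta^2$ when $\zeta=\eta^2$. By (\ref{regularized}) we also
have $(\partial_tu^\varepsilon)^2\leqslant2n|D^2u^\varepsilon|^2+2$. Using
(\ref{sign}), we obtain
\begin{align*}
H\left[\eta^4(\partial_tu^\varepsilon)^2\right]
&\geqslant-N\eta^2(\partial_tu^\varepsilon)^2
\geqslant-2nN\eta^2|D^2u^\varepsilon|^2-2N,\\
H\left[\eta^2|Du^\varepsilon|^2\right]
&\geqslant\eta^2|D^2u^\varepsilon|^2-N|Du^\varepsilon|^2,\\
H\left[(u^\varepsilon)^2\right]
&=2|Du^\varepsilon|^2+2u^\varepsilon f^\varepsilon(u^\varepsilon)
\geqslant2|Du^\varepsilon|^2-2 .
\end{align*}
Hence the function
$$
W=\eta^4(\partial_tu^\varepsilon)^2+2nN\eta^2|Du^\varepsilon|^2
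+nN^2(u^\varepsilon)^2-(2N+2nN^2)\,t
$$
satisfies $H[W]\geqslant0$ in $\mathcal{C}_3$. On the lateral surface
$\eta=0$. On the bottom $|Du^\varepsilon|\leqslant2$ and
$|\partial_tu^\varepsilon|=
|\Delta\varphi^\varepsilon-f^\varepsilon(\varphi^\varepsilon)|
\leqslant\sqrt n+1$. Thus $W\leqslant c(n)$ on $\partial'\mathcal{C}_3$, and
by the maximum principle in all of $\mathcal{C}_3$. Since $\eta=1$ in $B_2$,
the lemma follows.
\end{proof}

\section{Estimates of the second derivatives}

The usual two-point proof of a Lipschitz bound works with $v(x,t)-v(y,t)$.
Inequality (\ref{sign}) gives that argument the sign it needs only where
$v(x,t)>0>v(y,t)$. We therefore use a quantity that vanishes at all other
pairs of points.

\begin{lemma}\label{two-point}
Let $T>0$, and let $v\in C^2(\overline{B_1}\times[0,T])$ satisfy
$$
vH[v]\geqslant0,\qquad |v|\leqslant1,\qquad |Dv(\cdot,0)|\leqslant1 .
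$$
Then, for all $x,y\in\overline{B_1}$ and $t\in[0,T]$,
\begin{equation}\label{product}
\sqrt{v_+(x,t)\,v_-(y,t)}\leqslant4(n+1)|x-y|+|x|^2+|y|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\omega(r)=(n+1)(4r-r^2)$, so that
$r\leqslant\omega(r)\leqslant4(n+1)r$ on $[0,2]$, and set
$$
g(x,y,t)=\sqrt{v_+(x,t)\,v_-(y,t)},\qquad
\Phi(x,y)=\omega(|x-y|)+|x|^2+|y|^2 .
$$
It is enough to prove $g\leqslant\Phi$. Suppose instead that $g-\Phi$ has a
positive maximum over $\overline{B_1}\times\overline{B_1}\times[0,T]$,
attained at $(x,y,t)$.

At this point $g>0$, so $v(x,t)>0>v(y,t)$ and $x\neq y$. Next,
$|x|^2+|y|^2\leqslant\Phi<g\leqslant1$, so $x,y\in B_1$. Finally $t>0$,
because $t=0$ would give
$$
g\leqslant\tfrac12\big(v(x,0)-v(y,0)\big)\leqslant\tfrac12|x-y|
\leqslant\Phi .
$$

Let $\nu=(x-y)/|x-y|$, let $R=I-2\nu\otimes\nu$ be the reflection that
reverses $\nu$, and let $e_1=\nu,e_2,\dots,e_n$ be an orthonormal basis of
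$\mathbb{R}^n$. These are now kept fixed. Denote by $\partial_i$ the
derivative along the vector $(e_i,Re_i)\in\mathbb{R}^n\times\mathbb{R}^n$,
and put
$$
L=\sum_{i=1}^n\partial_i^2-\partial_t .
$$
Both $g$ and $\Phi$ are of class $C^2$ near the maximum point, and at that
point
\begin{equation}\label{conditions}
D_xg=\omega'\nu+2x,\qquad D_yg=-\omega'\nu+2y,\qquad L[g]\leqslant L[\Phi].
\end{equation}

We first compute $L[\Phi]$. The distance $|x-y|$ grows linearly with speed
$2$ along $(e_1,Re_1)=(\nu,-\nu)$, and is constant along
$(e_i,Re_i)=(e_i,e_i)$ for $i\geqslant2$. Also
$\partial_i^2(|x|^2+|y|^2)=4$ for each $i$. Therefore
\begin{equation}\label{L-Phi}
L[\Phi]=4\omega''+4n=-4n-8 .
\end{equation}

To compute $L[g]$, write $g=\sqrt{ab}$ with $a=v(x,t)>0$ and $b=-v(y,t)>0$.
Since both $\{e_i\}$ and $\{Re_i\}$ are orthonormal bases, the assumption
$vH[v]\geqslant0$ gives
$$
L[a]=H[v](x,t)\geqslant0,\qquad L[b]=-H[v](y,t)\geqslant0 .
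$$
Moreover, $\partial_ia/a=2e_i\cdot D_xg/g$ and
$\partial_ib/b=2e_i\cdot RD_yg/g$. By the chain rule,
\begin{align*}
L[g]&=\frac g2\left(\frac{L[a]}{a}+\frac{L[b]}{b}\right)
-\frac g4\sum_{i=1}^n
\left(\frac{\partial_ia}{a}-\frac{\partial_ib}{b}\right)^2\\
&\geqslant-\frac{|D_xg-RD_yg|^2}{g}.
\end{align*}
Now insert the gradients from (\ref{conditions}). As $R\nu=-\nu$, the terms
with $\omega'$ cancel, and
$$
|D_xg-RD_yg|^2=4|x-Ry|^2\leqslant8\left(|x|^2+|y|^2\right)
\leqslant8\Phi<8g .
$$
Thus $L[g]>-8>L[\Phi]$ by (\ref{L-Phi}). This contradicts
(\ref{conditions}).
\end{proof}

\begin{cor}\label{zeros}
Let $v$ be as in Lemma~\ref{two-point}. If $v(0,t)=0$, then
$|Dv(0,t)|\leqslant8(n+1)$.
\end{cor}

\begin{proof}
We may assume $p=Dv(0,t)\neq0$. Take $x=-y=sp/|p|$ in (\ref{product}). As
$s\downarrow0$, we get $s|p|+o(s)\leqslant8(n+1)s+2s^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
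We keep the normalization (\ref{normal}). Fix
$z^0=(x^0,t^0)\in\mathcal{C}_1$ and rotate the coordinates so that
$D_iu^\varepsilon(z^0)=0$ for all $i<n$. For each such $i$, the function
$$
v(x,t)=N_1^{-1}D_iu^\varepsilon(x^0+x,t),\qquad
(x,t)\in\overline{B_1}\times[0,1],
$$
vanishes at $(0,t^0)$. It satisfies the assumptions of
Lemma~\ref{two-point}, by (\ref{sign}), Lemma~\ref{first} and the bound
$|D^2\varphi^\varepsilon|\leqslant1\leqslant N_1$. Corollary~\ref{zeros}
yields
$$
|D(D_iu^\varepsilon)(z^0)|\leqslant8(n+1)N_1,\qquad i<n .
$$
The one remaining entry of the Hessian is bounded by means of the equation:
$$
D_{nn}u^\varepsilon=f^\varepsilon(u^\varepsilon)+\partial_tu^\varepsilon
-\sum_{i<n}D_{ii}u^\varepsilon .
$$
Together with Lemma~\ref{first}, this shows that
$|D^2u^\varepsilon|+|\partial_tu^\varepsilon|\leqslant c(n)$ at every point
of $\mathcal{C}_1$.

By Lemma~\ref{close}, $u^\varepsilon\to u$ uniformly as $\varepsilon\to0$.
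Hence the distributional derivatives $D^2u$ and $\partial_tu$ belong to
$L^\infty(\mathcal{C}_1)$ and obey the same bound. Multiplying back by $2K$
completes the proof.
\end{proof}

\end{document}
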